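\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathcal H}
\newcommand{\hb}{\mathcal H(B)}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\Po}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Smooth approximations for matrix symbols]{Smooth approximations in de Branges--Rovnyak spaces with matrix symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the matrix-valued Schur functions $B$ for which the functions of a given order of boundary smoothness, finite or infinite, are dense in the de Branges--Rovnyak space $\hb$. For scalar symbols the criterion reduces to a theorem of Limani and Malman. We then determine exactly how much is decided by the singular values and invariant factors of $B$. We give an explicit necessary condition and an explicit sufficient condition, which both reduce to Malman's condition in the scalar case, and we prove that neither can be improved. In contrast to the scalar theory, the order of smoothness matters: already for $2\times2$ symbols, the orders for which density holds can form any initial interval of $(0,\infty]$.
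\end{abstract}
\maketitle

\section{Introduction and the main results}

Let $B$ be an analytic function on the unit disk $\D$ whose values are $d\times n$ matrices of norm at most one. We call $B$ a \emph{symbol}. It determines a Hilbert space $\hb$ of $\mathbb C^d$-valued analytic functions through the reproducing kernel
\[ k_B(\lambda,z)=\frac{I_d-B(z)B(\lambda)^*}{1-\bar\lambda z},\qquad \lambda,z\in\D. \]
For $d=n=1$ these are the de Branges--Rovnyak spaces $\h(b)$ of \cite{Sar}. An inner $B$ gives the vector-valued model space $H^2\ominus BH^2$. The case $d=1$ covers the finite rank spaces of Aleman and Malman \cite{AM}, who proved that functions continuous on the closed disk are dense in them.

We ask when more regular functions are dense. For real $\alpha$, let $X_\alpha$ consist of the functions $f=\sum_{k\ge0}f_kz^k$ with
\[ \|f\|_\alpha^2=\sum_{k\ge0}(k+1)^\alpha|f_k|^2<\infty, \]
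and let $X_\infty=\bigcap_\alpha X_\alpha$, the class of analytic functions which are $C^\infty$ up to the circle $\T$. A vector or matrix belongs to a function class if all its entries do. We write $dA$ and $dm$ for normalized area and arclength.

For scalar symbols the answer is known. Limani and Malman \cite[Theorem 1.1]{LM} showed, for extreme $b$ and finite $\alpha>0$, that density of $X_\alpha\cap\h(b)$ is equivalent to two properties of a subnormal shift operator: it has no isometric part, and the inner factor of $b$ has a division property. These were later made explicit. A closed set $E\subset\T$, possibly of positive measure, is a \emph{Beurling--Carleson set} if its complementary arcs $J$ satisfy $\sum|J|\log(1/|J|)<\infty$. For scalar symbols $b\not\equiv0$ and $c$, put
\[ \sigma_b=\nu_b+\log\frac1{|b|}\,dm,\qquad
\C(c)=\Big\{E\text{ Beurling--Carleson}:\int_E\log(1-|c|)\,dm>-\infty\Big\}, \]
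where $\nu_b$ is the singular measure of the inner factor of $b$. We write
\[ b\prec c \]
if $\sigma_b$ is concentrated on a countable union of sets from $\C(c)$. We let $0\prec c$ mean that $\T\in\C(c)$. Building on \cite{Khr,Kor,Rob,LMc,BM}, Malman \cite[Theorem C]{M} proved that $X_\infty\cap\h(b)$ is dense in $\h(b)$ if and only if $b\prec b$. His results and \cite{LM} give the same answer for each finite $\alpha>0$.

We extend both theorems to all $d$ and $n$. On $\T$ put $\Delta=(I_n-B^*B)^{1/2}$ and $\Delta_*=(I_d-BB^*)^{1/2}$, so that $B\Delta=\Delta_*B$. For $0<\alpha<\infty$, let $\mu$ be the matrix measure with the $L^2$-norm
\[ \|p\|_\mu^2=\int_\D|p|^2(1-|z|^2)^{\alpha-1}dA+\int_\T|\Delta_*p|^2dm. \]
The closure $\Po^2(\mu)$ of the $\mathbb C^d$-valued polynomials contains $H^2$ continuously, and the shift $M_z$ on it is subnormal. The shift is \emph{completely non-isometric} if it is isometric on no non-zero invariant subspace. Let $P_+$ be the projection of $L^2$ onto $H^2$, and let $P_-=I-P_+$. The Hankel operator $H_{B^*}p=P_-(B^*p)$, $p\in H^2$, is \emph{closable in $\Po^2(\mu)$} if $\|p_k\|_\mu\to0$ and $H_{B^*}p_k\to v$ in $L^2$ imply $v=0$.

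For $0<\alpha\le\infty$ we also need the bounded functions which are analytic up to a smooth error,
\[ \Q_\alpha=\{y\in L^\infty(\T):P_+\bar y\in X_\alpha\}, \]
and the following ideal of scalar functions:
\[ \I_\alpha=\{u\in H^\infty: uI_n=YB+C\Delta\text{ for some matrices }Y\in\Q_\alpha,\ C\in L^\infty\}. \]
A subset of $H^\infty$ is \emph{coprime} if no non-constant inner function divides all its members.

\begin{thm}\label{main}
Let $B$ be any $d\times n$ symbol and let $0<\alpha<\infty$. Then the three conditions below are equivalent.
\begin{enumerate}[(i)]
\item $X_\alpha\cap\hb$ is dense in $\hb$.
\item $M_z$ is completely non-isometric on $\Po^2(\mu)$, and $H_{B^*}$ is closable in $\Po^2(\mu)$.
\item Both of the following hold:
\begin{itemize}
\item[(M)] some $n\times n$ matrix $A\in\Q_\alpha$ satisfies $A^*A\le\Delta^2$ and $\ker A=\ker\Delta$ almost everywhere;
\item[(D)] the ideal $\I_\alpha$ is coprime.
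\end{itemize}
\end{enumerate}
Conditions (i) and (iii) are also equivalent for $\alpha=\infty$.

If $B$ has rank $n$ at some point and $\Theta$ is its inner factor, then closability in (ii) is equivalent to the division property $[\Theta]\cap H^2=\Theta H^2$, where $[\Theta]$ is the closure of $\Theta H^2$ in $\Po^2(\mu)$.
\end{thm}

For $d=n=1$ this contains \cite[Theorem 1.1]{LM}. Division is stated there for the Smirnov class, which is equivalent after multiplication by a bounded outer function. In general, division cannot replace closability. If $\theta$ is inner and $B=\frac12(1+\theta,1-\theta)$, then $\Delta_*=0$ and the inner factor of $B$ is $1$, but $\hb$ is $H^2\ominus\theta H^2$ with a rescaled norm.

To obtain explicit conditions, we attach $n$ scalar symbols to $B$. Let $r$ be the maximal rank of $B$ in $\D$, and let $s_1\ge\dots\ge s_n$ be the eigenvalues of $(B^*B)^{1/2}$ on $\T$. For $j\le r$ let $D_j$ be the greatest common inner divisor of the minors of $B$ of order $j$, with $D_0=1$. The \emph{invariant factors} $\theta_j=D_j/D_{j-1}$ are inner, and each divides the next \cite{Nor}. Minors of order $r$ are bounded by $s_r$, so $\log s_j\in L^1$ for $j\le r$. For these $j$, let $b_j$ have boundary modulus $s_j$ and inner factor $\theta_j$. For $j>r$ put $b_j=0$. We call $(b_1,\dots,b_n)$, defined up to unimodular constants, the \emph{Smith form} of $B$.

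\begin{thm}\label{smith}
Let $\mathcal S$ be the class of all $d\times n$ symbols with a given Smith form $(b_1,\dots,b_n)$, and assume that $\mathcal S$ is not empty.
\begin{enumerate}[(a)]
\item If $b_j\prec b_j$ fails for some $j$, then $X_\alpha\cap\hb$ is dense in $\hb$ for no $B\in\mathcal S$ and no $\alpha>0$.
\item If $b_n\prec b_1$, then $X_\infty\cap\hb$ is dense in $\hb$ for every $B\in\mathcal S$.
\item In every other case, $\mathcal S$ contains a symbol for which $X_\infty\cap\hb$ is dense, and a symbol for which $X_\alpha\cap\hb$ is dense for no $\alpha>0$.
\end{enumerate}
\end{thm}

Thus (a) gives the strongest necessary condition, and (b) the weakest sufficient condition, that can be expressed through singular values and invariant factors. For $n=1$ case (c) is empty, and we recover Malman's theorem.

Section \ref{apps} presents consequences of the two theorems, and Section \ref{prelim} collects properties of $\Q_\alpha$. Theorem \ref{main} is proved in Section \ref{sep}, and the three parts of Theorem \ref{smith} in Sections \ref{nec}, \ref{suf} and \ref{sharp}. The remaining proofs are in Section \ref{rest}.

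\section{Applications of the theorems}\label{apps}

For a square symbol, $\det B=b_1\cdots b_n$ up to a unimodular constant. Hence $1-|\det B|$ is comparable to $1-s_n$, and $\sigma_{b_n}\le\sigma_{\det B}\le n\sigma_{b_n}$ when $\det B\not\equiv0$. Theorem \ref{smith} therefore gives a test by the determinant.

\begin{cor}
Let $B$ be square. If $X_\alpha\cap\hb$ is dense for some $\alpha>0$, then $\det B\prec\det B$. Conversely, this relation implies that $X_\infty\cap\hb$ is dense, provided that $1-\|B\|\ge c(1-|\det B|)^N$ on $\T$ for some $c,N>0$.
\end{cor}

In particular, for a square inner $\Theta$, smooth functions are dense in $H^2\ominus\Theta H^2$ exactly when the singular measure of $\det\Theta$ is concentrated on countably many Beurling--Carleson sets of measure zero. The scalar case of this statement is in \cite{LMm}.

Next we consider rows, that is, finite rank spaces of scalar functions. Polynomials are dense in these spaces when $\log\Delta_*$ is integrable \cite{AM}. The general criterion can be checked one entry at a time.

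\begin{cor}\label{rows}
Let $B=(\beta_1,\dots,\beta_n)$ be a row and let $0<\alpha\le\infty$. Then $X_\alpha\cap\hb$ is dense in $\hb$ if and only if
\begin{enumerate}[(1)]
\item up to a null set, $\{\Delta_*>0\}$ is a countable union of Beurling--Carleson sets on each of which $\log\Delta_*$ is integrable, and
\item for each $j$, the ideal $\{u\in H^\infty:u\bar\beta_j\in\Q_\alpha+\Delta_*L^\infty\}$ is coprime.
\end{enumerate}
\end{cor}

A row with $n\ge2$ and $|B|=1$ on $\T$ never falls under Theorem \ref{smith}(b). For such rows there is instead a pointwise test, which determines the critical order of smoothness. For $0<\eta\le1$ let $A_\eta$ be an outer matrix with $A_\eta^*A_\eta=I_n-(1-\eta)B^*B$ on $\T$. Put
\[ U_\eta=\sqrt\eta\,\big(1,\sqrt{1-\eta}\,BA_\eta^{-1}\big),\qquad \rho_\gamma(z)=|U_{(1-|z|)^\gamma}(z)|. \]

\begin{prop}\label{point}
Let $B$ be a row with $|B|=1$ almost everywhere on $\T$, and let $0<\gamma<\infty$. If $X_\gamma\cap\hb$ is dense, then $\{u\in H^\infty:|u|\le\rho_\gamma\text{ in }\D\}$ is coprime. If this set is coprime, then $X_\alpha\cap\hb$ is dense for every $\alpha<\gamma$.
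\end{prop}

Limani and Malman \cite{LM} asked whether the value of $\alpha$ matters, and whether their approximations extend to $X_\infty$. Let $\mathcal E(B)$ be the set of $\alpha\in(0,\infty]$ for which $X_\alpha\cap\hb$ is dense. For scalar symbols it is empty or all of $(0,\infty]$. For matrices, monotonicity is the only restriction.

\begin{prop}\label{exp}
For $0<\gamma<\infty$, each of $(0,\gamma)$ and $(0,\gamma]$ equals $\mathcal E(B)$ for some $1\times2$ symbol. There is also a $2\times2$ symbol with $\mathcal E(B)=(0,\infty)$.
\end{prop}

Finally, finiteness of $n$ cannot be dropped from either theorem.

\begin{prop}\label{inf}
For every scalar symbol $b$ there are $c_j>0$ with $\sum_{j\ge0}c_j^2=1$ such that, for the infinite row $B=(c_jz^jb)_{j\ge0}$, the polynomials form a dense subset of $\hb$.
\end{prop}

This row has the same boundary modulus and the same inner divisors as $b$. So for $n=\infty$, density does not force $M_z$ to be completely non-isometric, and it does not force $b_1\prec b_1$.

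Two questions are left open. We do not know whether $\mathcal E(B)=(0,\infty)$ can occur for a finite row. We also have no analogue of Proposition \ref{point} for general symbols in case (c), where our criterion remains that of Theorem \ref{main}.

\section{The algebras $\Q_\alpha$ and their duality}\label{prelim}

We use standard facts on matrix outer functions \cite{Hel,SF}. A square matrix $B_0\in H^\infty$ is outer, meaning that $B_0H^2$ is dense in $H^2$, exactly when $\det B_0$ is outer. By the Wiener--Masani theorem, every bounded positive matrix weight with log-integrable determinant equals $B_0^*B_0$ for such a $B_0$. For functions on $\T$, the notation $x=O(\delta)$ means that $|x|\le K\delta$ almost everywhere for some constant $K$.

Let $\Q_\alpha^2=\{y\in L^2:P_+\bar y\in X_\alpha\}$. This class is invariant under multiplication by $z$ and $\bar z$. Let $0<\alpha<\infty$. As in \cite[Section 3]{LM}, $\|p\|_{-\alpha}^2$ is comparable to $\int_\D|p|^2(1-|z|^2)^{\alpha-1}dA$, and for $y\in L^2$ Cauchy duality gives
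\begin{equation}\label{dual}
y\in\Q^2_\alpha\iff\Big|\int_\T yp\,dm\Big|\le K_y\|p\|_{-\alpha}\quad\text{for all }p\in H^2.
\end{equation}
Put $e_N(y)=\|P_-(z^Ny)\|_2=\operatorname{dist}(z^Ny,H^2)$. Changing the order of summation shows that
\begin{equation}\label{tails}
y\in\Q^2_\alpha\iff\sum_{N\ge1}N^{\alpha-1}e_N(y)^2<\infty.
\end{equation}
Since $e_N(uy)\le\|u\|_\infty e_N(y)$ for $u\in H^\infty$, each $\Q_\alpha^2$, including $\Q^2_\infty$, is an $H^\infty$-module.

Bounded elements are dense in any $H^\infty$-submodule of a vector-valued $L^2$-space. Indeed, multiply $f$ by the outer function with modulus $\min(1,t/|f|)$ which is positive at $0$, and let $t\to\infty$. The same familiar truncation proves the next lemma.

\begin{lemma}\label{alg}
For $x,y\in L^\infty$ we have $e_{2N}(xy)\le3\|y\|_\infty e_N(x)+\|x\|_\infty e_N(y)$. Hence $\Q_\alpha$ is an algebra for $0<\alpha\le\infty$.
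\end{lemma}

\begin{proof}
Assume $\|x\|_\infty=1$. Put $h=P_+(z^Nx)$, and let $\phi$ be outer with $|\phi|=\min(1,1/|h|)$ and $\phi(0)>0$. Since $\log^+|h|\le|h-z^Nx|$, we have
\[ \|1-\phi\|_2\le\|\log\phi\|_2\le\sqrt2\,\|\log^+|h|\|_2\le\sqrt2\,e_N(x). \]
Thus $z^Nx-\phi h=(1-\phi)z^Nx+\phi(z^Nx-h)$ has $L^2$-norm at most $3e_N(x)$, and $\|\phi h\|_\infty\le1$. Now write $z^{2N}xy=(z^Nx-\phi h)z^Ny+\phi hz^Ny$.
\end{proof}

\begin{lemma}\label{random}
Let $C_k$ be bounded $n\times n$ matrices with $C_k\Delta\in\Q_\alpha$. If at almost every point some $C_k$ is invertible, then (M) holds.
\end{lemma}

\begin{proof}
Choose $\eps_k>0$ so small that $C=\sum t_kC_k$ satisfies $\|C\|_\infty\le1$ and $C\Delta\in\Q_\alpha$ whenever $0\le t_k\le\eps_k$. For $\alpha=\infty$, this is arranged by making the $k$-th term small in the seminorm of order $k$ given by \eqref{tails}. Let the $t_k$ be independent and uniformly distributed. If $C_k(\zeta)$ is invertible, then $\det C(\zeta)$ is a non-zero polynomial in $t_k$, so it is almost surely non-zero. By Fubini's theorem, some choice makes $C$ invertible almost everywhere. Take $A=C\Delta$.
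\end{proof}

\section{Separation of the two conditions}\label{sep}

Let $0<\alpha\le\infty$. We start from a standard description of $\hb$. The operator $\Gamma(v,g)=P_+(Bv+\Delta_*g)$, defined on $P_-L^2\oplus L^2$, satisfies
\begin{equation}\label{gamma}
\Gamma\Gamma^*=H_{B^*}^*H_{B^*}+T_{\Delta_*^2}=I-T_BT_B^*,
\end{equation}
where $T$ denotes a Toeplitz operator. Hence $\Gamma$ maps its domain boundedly onto $\hb$, and $X_\alpha\cap\hb$ is dense exactly when its preimage is dense. We pass to row vectors by the map $(v,g)\mapsto\bar z(v^*,g^*)$. Then (i) says that
\[ \M=\{(v,g)\in H^2\oplus L^2:vB^*+g\Delta_*\in\Q_\alpha^2\} \]
is dense in $H^2\oplus L^2$, where $v$ and $g$ are now rows of lengths $n$ and $d$. Put
\[ \V=\{v:(v,g)\in\M\text{ for some }g\},\qquad \M_0=\{g:(0,g)\in\M\}. \]
All three sets are $H^\infty$-modules. For $u\in H^\infty$ we have
\begin{equation}\label{ideal}
u\in\I_\alpha\iff Y=uB^*+G\Delta_*\in\Q_\alpha\text{ for some bounded matrix }G.
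\end{equation}
Indeed, given $G$, the matrix $C=u\Delta-GB$ satisfies $YB+C\Delta=uI_n$. Given $Y$ and $C$, take $G=Y\Delta_*-CB^*$.

\begin{lemma}\label{V}
$\V$ is dense in $H^2$ if and only if (D) holds.
\end{lemma}

\begin{proof}
By \eqref{ideal}, $\V$ contains all rows with entries in $\I_\alpha$. So (D) implies density, by Beurling's theorem.

If $\V$ is dense, truncation gives bounded matrices $V_k\in H^\infty$ and $G_k$ such that $V_kB^*+G_k\Delta_*\in\Q_\alpha$ and $V_k\to I_n$ in $H^2$. Multiplying by the adjugate of $V_k$, we get $u_k=\det V_k\in\I_\alpha$. By H\"older's inequality, $u_k\to1$ in $H^{2/n}$. A common inner divisor $\theta$ satisfies $|u_k(0)|\le|\theta(0)|\,\|u_k\|_{2/n}$, so $|\theta(0)|=1$.
\end{proof}

\begin{prop}\label{split}
Condition (i) holds if and only if both $\V$ and $\M_0$ are dense.
\end{prop}

\begin{proof}
If $\M_0$ is dense, the closure of $\M$ contains $\V\oplus L^2$. This proves sufficiency.

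Suppose that $\M$ is dense. Then so is $\V$, and Lemma \ref{V} provides $u\not\equiv0$ and $G$ as in \eqref{ideal}. Given $g\in L^2$, take bounded $(v_k,g_k)\in\M$ converging to $(0,g)$. Then
\[ (ug_k-v_kG)\Delta_*=u(v_kB^*+g_k\Delta_*)-v_k(uB^*+G\Delta_*)\in\Q_\alpha. \]
So the rows $ug_k-v_kG$ lie in $\M_0$, and they converge to $ug$. Since $uL^2$ is dense, $\M_0$ is dense.
\end{proof}

\begin{prop}
For finite $\alpha$, conditions (i) and (ii) are equivalent.
\end{prop}

\begin{proof}
A densely defined operator between Hilbert spaces is closable exactly when its adjoint is densely defined. We apply this twice.

An element $f\in\Po^2(\mu)$ satisfies $\|zf\|_\mu=\|f\|_\mu$ exactly when it vanishes on $\D$. So $M_z$ is completely non-isometric exactly when $p\mapsto\Delta_*p$ is closable from $X_{-\alpha}$ to $L^2$. By \eqref{dual}, the domain of the adjoint is $\M_0$.

The functionals on $P_-L^2$ are given by integration against $zv$, where $v\in H^2$ is a row. Composed with $H_{B^*}$, such a functional is $p\mapsto\int zvB^*p\,dm$. By the Hahn--Banach theorem, it is bounded in $\|\cdot\|_\mu$ exactly when, for some $g\in L^2$, the functional $p\mapsto\int z(vB^*+g\Delta_*)p\,dm$ is bounded in $\|\cdot\|_{-\alpha}$. The domain of this adjoint is therefore $\V$, and Proposition \ref{split} applies.
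\end{proof}

\begin{prop}
For $0<\alpha\le\infty$, conditions (i) and (iii) are equivalent.
\end{prop}

\begin{proof}
We may assume (D) and fix $u\not\equiv0$, $Y$, $G$ as in \eqref{ideal}. We must show that $\M_0$ is dense exactly when (M) holds. Let $\mathcal N$ be the module of rows $c\in L^2$ with $c\Delta\in\Q^2_\alpha$. Both $\mathcal N$ and $\M_0$ are invariant under $z$ and $\bar z$. So a column $x\in L^2$ which annihilates one of them annihilates each of its members pointwise almost everywhere.

Suppose that $\M_0$ is dense and $x$ annihilates $\mathcal N$. Since $\M_0B\subset\mathcal N$, we have $Bx=0$. Since $(u\Delta-GB)\Delta=uI_n-YB\in\Q_\alpha$, we also have $\Delta x=0$. Thus $x=0$, and $\mathcal N$ is dense. Apply Lemma \ref{random} to bounded matrices with rows in $\mathcal N$ which converge to $I_n$ almost everywhere.

Suppose that (M) holds and $x$ annihilates $\M_0$. The rows of the projection onto $\ker\Delta_*$ lie in $\M_0$, so $x=\Delta_*\xi$ for a measurable $\xi$. Write $A=C\Delta$ with $C$ bounded. The matrices
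\[ AY=C(uB^*+\Delta G)\Delta_*,\qquad uI_d-BY=(u\Delta_*-BG)\Delta_* \]
belong to $\Q_\alpha$ by Lemma \ref{alg}. Hence $AY\xi=0$ and $u\xi=BY\xi$. Since $\ker A=\ker\Delta$, we obtain $ux=\Delta_*BY\xi=B\Delta Y\xi=0$. So $x=0$.
\end{proof}

The next proposition finishes the proof of Theorem \ref{main}.

\begin{prop}
Let $\alpha<\infty$, and let $B$ have rank $n$ at some point. Then $H_{B^*}$ is closable in $\Po^2(\mu)$ if and only if $[\Theta]\cap H^2=\Theta H^2$.
\end{prop}

\begin{proof}
Write $B=\Theta B_0$, where $\Theta$ is isometric on $\T$ and $B_0$ is an outer $n\times n$ matrix. Put $\omega=\det B_0$. Then $|\omega||x|\le|Bx|$ on $\T$ for $x\in\mathbb C^n$, and $BH^2$ is dense in $[\Theta]$.

Assume closability, and let $f,h_k\in H^2$ with $\|Bh_k-f\|_\mu\to0$. Then $B\Delta h_k\to\Delta_*f$ in $L^2$. So $\omega\Delta h_k$ converges in $L^2$ to some $g$ with $Bg=\omega\Delta_*f$. Put $h=\omega B^*f+\Delta g$. The functions $p_k=\omega(f-Bh_k)$ satisfy $\|p_k\|_\mu\to0$ and $H_{B^*}p_k\to P_-h$, so $h\in H^2$. Also $Bh=\omega f$. Thus $f=\Theta(B_0h/\omega)$, and $B_0h/\omega\in H^2$ by Smirnov's theorem.

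Assume the division property, and let $\|p_k\|_\mu\to0$ and $H_{B^*}p_k\to v$. In $L^2$ we have
\[ p_k-BP_+(B^*p_k)=BH_{B^*}p_k+\Delta_*^2p_k\to Bv. \]
So $Bv\in[\Theta]\cap H^2$, which gives $B_0v\in H^2$. Then $\omega v\in H^2$, and hence $v\in H^2$. Since $v\in P_-L^2$, it is zero.
\end{proof}

\section{Necessity of the conditions $b_j\prec b_j$}\label{nec}

We shall reduce Theorem \ref{smith}(a) to a scalar statement, Lemma \ref{scalar}, by taking minors in the algebra $\Q_\alpha$. That lemma is in substance a dual form of the splitting and cyclicity theorems of \cite{BM,M}. We give a short direct proof. It uses the dyadic maximal flow argument of Bergqvist and Malman \cite{BM}, with the measure $\sigma$ added to the capacities.

Put $\kappa(t)=t\log(e/t)$ and $S_\sigma(z)=\exp\big(-\int\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)\big)$. Dyadic arcs are half-open, and those of generation $N$ have length $2^{-N}$.

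\begin{lemma}\label{poisson}
If a real measure $\tau$ satisfies $\tau(I)\le\eps\kappa(|I|)$ for all dyadic arcs $I$, then its Poisson integral at $z$ is at most $K\eps\log\frac{2e}{1-|z|}$, where $K$ is an absolute constant.
\end{lemma}

\begin{proof}
An open arc $J$ is a disjoint union of dyadic arcs, at most two of each length. Hence $\tau(J)\le K\eps\kappa(|J|)$. Let $P_z$ be the Poisson kernel, let $L=2/(1-|z|)$, and put $J_t=\{P_z>t\}$. Then $\int_0^L|J_t|\,dt=1$, and concavity of $\kappa$ gives
\[ \int P_z\,d\tau=\int_0^L\tau(J_t)\,dt\le K\eps L\kappa(1/L)=K\eps\log(eL).\qedhere \]
\end{proof}

In the next two lemmas, $\delta:\T\to[0,1]$ is measurable. The measure $\sigma$ is finite and positive, and it vanishes on every Beurling--Carleson set on which $\log\delta$ is integrable.

\begin{lemma}\label{flow}
For each $\eps>0$ there is a bounded $f$ with $0\le f\le\log(1/\delta)$ and $\int f\,dm=\sigma(\T)$, such that for every dyadic arc $I$
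\[ \int_If\,dm\le c(I):=\sigma(I)+\eps\kappa(|I|). \]
\end{lemma}

\begin{proof}
Assume $\sigma\ne0$. Fix $N$ and put $R_N=\min(\log(1/\delta),\eps N/2)$. This function satisfies the required inequality on all arcs of generation at least $N$. Go through the generations $N-1,\dots,0$ in this order. Whenever the current function has integral greater than $c(I)$ over an arc $I$, multiply it on $I$ by the constant which makes the integral equal to $c(I)$. The result $f_N\le R_N$ satisfies all the inequalities. If $\mathcal U_N$ is the family of maximal arcs on which a reduction took place, then
\[ \int f_N\,dm=\sum_{I\in\mathcal U_N}c(I)+\int_{\T\setminus\bigcup\mathcal U_N}R_N\,dm. \]
If this is at least $\sigma(\T)$ for some $N$, a multiple of $f_N$ will do.

Suppose that it is less than $\sigma(\T)$ for every $N$. Pass to a subsequence along which each dyadic arc is either eventually in $\mathcal U_N$ or eventually outside it. The arcs of the first kind form a disjoint family $\mathcal U$. The arcs of $\mathcal U_N$ shorter than $t$ have total length at most $\sigma(\T)/(\eps\log(e/t))$. Hence the indicators of $\bigcup\mathcal U_N$ converge in $L^1$ to that of $\bigcup\mathcal U$, and Fatou's lemma yields
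\begin{equation}\label{cut}
\sum_{I\in\mathcal U}\big(\sigma(I)+\eps\kappa(|I|)\big)+\int_{\T\setminus\bigcup\mathcal U}\log(1/\delta)\,dm\le\sigma(\T).
\end{equation}
Remove from $\T$ the arcs of $\mathcal U$, keeping their endpoints. By \eqref{cut}, what remains is a Beurling--Carleson set on which $\log\delta$ is integrable, so it is $\sigma$-null. Thus $\sum_{I\in\mathcal U}\sigma(I)=\sigma(\T)>0$. This contradicts \eqref{cut}, since $\kappa(|I|)>0$.
\end{proof}

\begin{lemma}\label{scalar}
Let $0<\alpha<\infty$, and let $x\in\Q_\alpha$ satisfy $x=O(\delta)$.
\begin{enumerate}[(1)]
\item $x$ vanishes almost everywhere on $\{d\sigma/dm>0\}$.
\item If $\sigma$ is singular, $y\in\Q_\alpha$ and $u=S_\sigma y+x\in H^\infty$, then $S_\sigma$ divides $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $|x|\le\delta$. Take $f$ from Lemma \ref{flow}, let $F_\eps\in H^\infty$ be outer with modulus $e^f$ and $F_\eps(0)>0$, and put $G_\eps=S_\sigma F_\eps$. Then $G_\eps(0)=1$, and $|G_\eps(z)|\le(2e/(1-|z|))^{K\eps}$ by Lemma \ref{poisson}. Therefore, as $\eps\to0$,
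\[ \int_\D|G_\eps-1|^2(1-|z|^2)^{\alpha-1}dA=\int_\D(|G_\eps|^2-1)(1-|z|^2)^{\alpha-1}dA\to0. \]
By \eqref{dual}, for each $w\in\Q_\alpha$ the Fourier coefficients of $wG_\eps$ converge to those of $w$. Since $|xG_\eps|\le|S_\sigma|\le1$ on $\T$, it follows that $xG_\eps\to x$ weak-star in $L^\infty$. In particular $|x|\le|S_\sigma|=e^{-d\sigma/dm}$. The same holds for every positive multiple of $\sigma$, which proves (1).

In (2) we have $uF_\eps=yG_\eps+\overline{S_\sigma}xG_\eps$. The left side is analytic. The Fourier coefficients of the right side converge to those of $y+\overline{S_\sigma}x=\overline{S_\sigma}u$. Hence $\overline{S_\sigma}u\in H^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smith}(a)]
Assume density for some $\alpha>0$, which we may take finite. Then (M) and (D) hold. Since $0\prec0$, it suffices to treat $j\le r$. Put $\delta=(1-s_j^2)^{1/2}$. This is the $j$-th smallest eigenvalue of $\Delta$. So for every bounded matrix $C$,
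\begin{equation}\label{minors}
\text{all minors of }C\Delta\text{ of order at least }n-j+1\text{ are }O(\delta).
\end{equation}
Choose a countable union of sets from $\C(b_j)$ of maximal $\sigma_{b_j}$-measure, and let $\sigma$ be the restriction of $\sigma_{b_j}$ to its complement. Lemma \ref{scalar} applies to $\sigma$ and $\delta$. We must show that $\sigma=0$.

Almost everywhere on $\{d\sigma/dm>0\}$ we have $s_j<1$, so the matrix $A$ in (M) has rank at least $n-j+1$ there. Its minors of that order belong to $\Q_\alpha$ and satisfy \eqref{minors}. By Lemma \ref{scalar}(1), they vanish almost everywhere on this set. Hence the set is null, and $\sigma$ is singular.

It follows that $S_\sigma$ divides $\theta_j$, and therefore every minor of $B$ of order at least $j$. Let $u\in\I_\alpha$, with $uI_n=YB+C\Delta$, and note that $C\Delta\in\Q_\alpha$. Expand $u^n=\det(YB+C\Delta)$ as a signed sum of products of a minor of $YB$ of order $l$ and a minor of $C\Delta$ of order $n-l$. By the Cauchy--Binet formula, the terms with $l\ge j$ lie in $S_\sigma\Q_\alpha$. The other terms lie in $\Q_\alpha$ and are $O(\delta)$ by \eqref{minors}. Lemma \ref{scalar}(2) shows that $S_\sigma$ divides $u^n$. So $S_{\sigma/n}$ divides every $u\in\I_\alpha$, and (D) gives $\sigma=0$.
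\end{proof}

\section{Sufficiency of the condition $b_n\prec b_1$}\label{suf}

We use the cut-off function of \cite[Lemma 2.1]{LMc}. For a non-empty Beurling--Carleson set $E$ there is an outer function $g$ with $|g|\le1$, smooth on $\T\setminus E$, such that on this set $g$ and all its derivatives are $O(\operatorname{dist}(\cdot,E)^N)$ for every $N$. (The function constructed there is outer because it has the form $\exp(-\sum h_j)$, where the $h_j\in H^\infty$ have positive real part and $\sum h_j(0)<\infty$.) The next lemma also follows the method of \cite{LMc}.

\begin{lemma}\label{cutoff}
Let $\delta:\T\to[0,1]$ be log-integrable on a non-empty Beurling--Carleson set $E$. Let $\vartheta$ be an inner function with finitely many zeros, whose singular measure is supported on $E$. Then there are a bounded outer function $u$ and $x,y\in\Q_\infty$ such that
\[ u=\vartheta y+x,\qquad x=u1_E,\qquad |x|\le\delta. \]
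\end{lemma}

\begin{proof}
Let $W$ be outer with modulus $\delta$ on $E$ and $1$ elsewhere, and put $u=gW$. On $\T\setminus E$ the functions $W$ and $\vartheta$ are smooth, and each of their derivatives is bounded by a constant times a negative power of $\operatorname{dist}(\cdot,E)$. Hence $u1_{\T\setminus E}$ and $y=\bar\vartheta u1_{\T\setminus E}$ belong to $C^\infty(\T)$. Thus $x=u-u1_{\T\setminus E}\in\Q_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smith}(b)]
We verify (M) and (D) for $\alpha=\infty$. Put $\delta=(1-s_1^2)^{1/2}$. Since $\Delta\ge\delta I_n$, every scalar $x=O(\delta)$ satisfies $xI_n=C\Delta$ for a bounded $C$. If $\T\in\C(b_1)$, then the outer function $u$ of modulus $\delta$ belongs to $\I_\infty$, and we can take $A=uI_n$.

Otherwise $b_n\not\equiv0$, and $\sigma_{b_n}$ is concentrated on the union of an increasing sequence of non-empty sets $E_k\in\C(b_1)$. (This class is closed under finite unions.) The singular measure $\nu$ of $D_n$ satisfies $\nu\le n\sigma_{b_n}$. Let $\vartheta_k$ be the product of $S_{\nu|E_k}$ and the first $k$ Blaschke factors of $D_n$, or all of them if there are fewer. Take $u_k,x_k,y_k$ from Lemma \ref{cutoff}.

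For each minor $\beta$ of $B$ of order $n$, Cramer's rule gives a matrix $\Omega\in H^\infty$ with $\Omega B=\beta I_n$. Then
\[ (\beta/\vartheta_k)u_kI_n=y_k\Omega B+(\beta/\vartheta_k)x_kI_n, \]
so $(\beta/\vartheta_k)u_k\in\I_\infty$. A common inner divisor of these functions divides $D_n/\vartheta_k$ for every $k$, and is therefore constant. This proves (D).

Almost everywhere outside $\bigcup E_k$ we have $s_n=1$, that is, $\Delta=0$. Let $C_0=1_{\{\Delta=0\}}I_n$, and for $k\ge1$ let $C_k$ equal $x_k\Delta^{-1}$ on $E_k$ and zero elsewhere. Lemma \ref{random} now gives (M).
\end{proof}

\section{Rough directions prohibit smooth approximation}\label{sharp}

To prove Theorem \ref{smith}(c), we rotate a diagonal symbol by means of a lacunary series.

\begin{lemma}\label{lac}
Let $\delta:\T\to[0,1]$ be measurable. For $j\ge1$, let $\mathcal G_j$ be a set of trigonometric polynomials with $\inf_{G\in\mathcal G_j}\int|G|\delta\,dm=0$. Then there are $G_j\in\mathcal G_j$ and $\phi\in H^\infty$ with $\|\phi\|_\infty\le1/2$, such that $\int yG_j\,dm\to0$ whenever $\alpha>0$, $x,y\in\Q_\alpha$ and $x-\bar\phi y=O(\delta)$.
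\end{lemma}

\begin{proof}
Let $a_1=1/4$ and $N_0=0$. Given $a_j$, choose $G_j\in\mathcal G_j$ with $\int|G_j|\delta\,dm\le a_j/j$, and put $L_j=1+\sum_k|\widehat G_j(k)|$. Choose an integer $N_j\ge2(N_{j-1}+\deg G_j)$ with $\log N_j\ge L_j/a_j$, and put $a_{j+1}=a_j/(2jL_j)$. Define $\phi=\sum a_jz^{N_j}$.

We may take $\alpha$ finite. The integral of $x-\bar\phi y$ against $z^{N_j}G_j/a_j$ is $O(1/j)$. The $j$-th term of $\phi$ contributes $-\int yG_j\,dm$, and the later terms contribute at most $\|y\|_\infty/j$. The contributions of $x$ and of the earlier terms involve only Fourier coefficients of $x$ and $y$ of index at most $-N_j/2$. They are therefore $O(N_j^{-\alpha/2}\log N_j)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smith}(c)]
The space of a block diagonal symbol is the direct sum of the spaces of its blocks, and density holds exactly when it holds for each block. Let $B'$ be the $d\times n$ matrix with $b_1,\dots,b_r$ on the diagonal and zeros elsewhere. It belongs to $\mathcal S$. Since $b_j\prec b_j$ for all $j$, part (b) applied to each entry shows that $X_\infty\cap\h(B')$ is dense.

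We now modify $B'$ within $\mathcal S$ so that density fails for every $\alpha>0$. There are three cases.

\emph{Case 1: $r<n$.} Then $\delta=(1-s_1^2)^{1/2}$ is not log-integrable, and $r\ge1$. By Szeg\H o's theorem, Lemma \ref{lac} applies with each $\mathcal G_j$ equal to the set of analytic polynomials with $G(0)=1$. Let $a$ be outer with $|a|^2=1-|\phi|^2$. Replace the first row of $B'$ by $(b_1a,0,\dots,0,b_1\phi)$. This changes neither the singular values nor the $D_j$.

Consider the block $(b_1a,b_1\phi)$, and let $u$ belong to its ideal $\I_\alpha$. Apply the defining identity to the unit column $\xi=(\bar a,\bar\phi)^T$. The block maps $\xi$ to $b_1$, and $|\Delta\xi|=\delta$. The second coordinate therefore gives $x-\bar\phi u=O(\delta)$ for some $x\in\Q_\alpha$. Hence $u(0)=\lim\int uG_j\,dm=0$, and (D) fails.

\emph{Case 2: $r=n$, and $\nu_{b_n}$ is not concentrated on a countable union of sets from $\C(b_1)$.} Interchange the inner factors of $b_1$ and $b_n$ in $B'$. The Smith form is unchanged. The new first entry $b$ does not satisfy $b\prec b$, so part (a) applies to it.

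\emph{Case 3: $r=n$, and $\log(1/s_n)\,dm$ is not concentrated on such a union.} Since $b_1\prec b_1$, the set $F=\{s_n<s_1=1\}$ has positive measure. Let $(l_j)$ list every integer infinitely often. Apply Lemma \ref{lac} with $\delta=1_{\T\setminus F}$, letting $\mathcal G_j$ consist of the trigonometric polynomials within $L^1$-distance $1/j$ of $z^{l_j}1_F$. If $x,y\in\Q_\alpha$ and $x=\bar\phi y$ on $F$, then all Fourier coefficients of $y1_F$ vanish. So $x=y=0$ on $F$.

Let $\Pi$ be the orthogonal projection onto the span of $\xi=(1,-\bar\phi)^T$, and let $B_0$ be outer with
\[ B_0^*B_0=s_1^2\Pi+s_n^2(I_2-\Pi). \]
Replace the block $\operatorname{diag}(b_1,b_n)$ by $\operatorname{diag}(\theta_1,\theta_n)B_0$. The singular values are unchanged. So are the $D_j$, because right multiplication by a matrix with outer determinant preserves them: apply the Cauchy--Binet formula to that matrix and to its adjugate. For the new block, $\ker\Delta=\mathbb C\xi$ on $F$. Each row $(x,y)$ of a matrix $A$ as in (M) would satisfy $x=\bar\phi y$ on $F$. Then $A=0$ on $F$, which contradicts $\ker A=\ker\Delta$.
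\end{proof}

\section{Rows and the order of smoothness}\label{rest}

\begin{proof}[Proof of Corollary \ref{rows}]
By \eqref{ideal}, $\I_\alpha$ is the intersection of the ideals in (2), and it contains their product. So (2) is equivalent to (D). By Lemma \ref{V} and Proposition \ref{split}, it remains to see that (1) is equivalent to density of $\M_0$.

Suppose that (1) holds with sets $E_k$, and take $x_k$ from Lemma \ref{cutoff} with $\delta=\Delta_*$ and $\vartheta=1$. Then $\M_0$ contains $1_{\{\Delta_*=0\}}$ and the functions $x_k/\Delta_*$, taken to be zero off $E_k$. At almost every point one of these is non-zero. Since $\M_0$ is invariant under $z$ and $\bar z$, it is dense.

If (1) fails, some set $F\subset\{\Delta_*>0\}$ of positive measure meets every set of the kind described in (1) in a null set. By Lemma \ref{scalar}(1) with $\sigma=1_F\,dm$, all bounded members of $\M_0$ vanish on $F$. So $\M_0$ is not dense.
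\end{proof}

When $\Delta_*=0$ we have $\M_0=L^2$. In that case density is equivalent to coprimality of
\begin{equation}\label{coinner}
\I_\alpha=\{u\in H^\infty:uB^*\in\Q_\alpha\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{point}]
Write $H=H_{B^*}$ and $t=(1-\eta)/\eta$. The matrix $A_\eta$ is invertible in $H^\infty$. The operator $R=\sqrt{1-\eta}\,T_B$ satisfies $I-R^*R=T_{A_\eta}^*T_{A_\eta}$, and $I-RR^*=\eta(I+tH^*H)$ by \eqref{gamma}. The identity $(I-RR^*)^{-1}=I+R(I-R^*R)^{-1}R^*$ gives
\[ T_{U_\eta}T_{U_\eta}^*=(I+tH^*H)^{-1}. \]
Let $k_\lambda$ be the normalized Cauchy kernel. Testing on $k_\lambda$ shows that $\sqrt\eta\le|U_\eta(\lambda)|\le1$ and that $|U_\eta(\lambda)|$ increases with $\eta$. The identity also gives, for $p,h\in H^2$,
\begin{equation}\label{two}
|\langle p,k_\lambda\rangle|^2\le|U_\eta(\lambda)|^2\big(\|p\|_2^2+t\|Hp\|_2^2\big),\qquad t\|H(U_\eta h)\|_2^2\le\|h\|_2^2.
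\end{equation}

Let $u\in\I_\gamma$. By \eqref{tails}, the function $\Phi=\big(\sum_{i\ge0}2^{i\gamma}|P_-(z^{2^i}uB^*)|^2\big)^{1/2}$ lies in $L^2$. Let $\phi$ be outer with modulus $1/(1+\Phi)$. Given $\lambda\in\D$, choose $N=2^i$ with $1\le N(1-|\lambda|)<2$, and put $p=\phi uz^Nk_\lambda$. Then $Hp=P_-(\phi k_\lambda P_-(z^NuB^*))$ has norm at most $N^{-\gamma/2}$. So \eqref{two} gives $|\phi(\lambda)u(\lambda)||\lambda|^N\le K\rho_\gamma(\lambda)$. Here $|\lambda|^N$ is bounded below for $|\lambda|\ge1/2$, and $\rho_\gamma$ is bounded below for $|\lambda|\le1/2$. Hence a non-zero constant multiple of $\phi u$ is dominated by $\rho_\gamma$. It has the same inner factor as $u$, which proves the first assertion.

Conversely, let $|u|\le\rho_\gamma$. For $N\ge2$ put $\eta=N^{-\gamma}$ and $l=\lceil\gamma N\log N\rceil$. Then $|z^lu|\le|U_\eta|$ in $\D$. For $1-|z|\le1/N$ this follows from monotonicity in $\eta$, and elsewhere from $|z|^l\le\eta$. Wolff's ideal theorem \cite[Chapter VIII]{Gar} states that if $U$ is a finite analytic row and an analytic $f$ satisfies $|f|\le|U|\le1$ in $\D$, then $f^3=Uh$ for some $h\in H^\infty$. Its proof bounds $\|h\|_\infty$ in terms of the length of $U$ alone. So \eqref{two} yields
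\[ e_{3l}(u^3B^*)=\|H(z^{3l}u^3)\|_2=O(N^{-\gamma/2}). \]
By \eqref{tails}, $u^3\in\I_\alpha$ for all $\alpha<\gamma$. The cubes of a coprime family are coprime, so density follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp}]
\emph{Finite thresholds.} Let $\phi=\sum_{k\ge1}a_kz^{2^k}$, where $a_k=c2^{-k\gamma/2}$ or $a_k=c2^{-k\gamma/2}/k$, and $c>0$ is so small that $\|\phi\|_\infty\le1/2$. Then $\phi\in X_\alpha$ exactly for $\alpha<\gamma$ or for $\alpha\le\gamma$, respectively. Let $B=(a,\phi)$, where $a$ is outer and $|a|^2=1-|\phi|^2$. We use \eqref{coinner}.

If $\phi\in X_\alpha$, then $\bar\phi$ and $\bar a=(1-\phi\bar\phi)/a$ lie in $\Q_\alpha$, so $1\in\I_\alpha$. Conversely, a coprime $\I_\alpha$ contains some $u$ with $u(0)=1$. The Fourier coefficient of $u\bar\phi$ at $-2^k$ is
\[ a_k+\sum_{i>k}a_i\widehat u(2^i-2^k)=a_k(1+o(1)). \]
Hence $\phi\in X_\alpha$.

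\emph{The interval $(0,\infty)$.} We first find closed null sets $Z_q$, $q=1,2,\dots$, with the following property. For every neighbourhood $V$ of $Z_q$ there is $G\in H^\infty$ with
\begin{equation}\label{test}
G(0)=1,\qquad\|G-1\|_{-1}\le1/q,\qquad|G|\le1/q\ \text{ on }\T\setminus V.
\end{equation}
Let $E_l$ be the closure of the set of points $e^{2\pi it}$ for which the binary digits of $t$ in places $4,4^2,\dots,4^l$ vanish. These sets decrease to a closed null set $E$. The function $f_l=2^l1_{E_l}$ has integral one, and its average over a dyadic arc of generation $N$ is at most $\sqrt{N+1}$. So for each $\eps>0$, Lemma \ref{poisson} applies to $(qf_l-K')\,dm$, with a constant $K'$ depending only on $q$ and $\eps$. The outer functions $F_l$ with modulus $e^{q(f_l-1)}$ and $F_l(0)=1$ are therefore bounded in $X_{-1}$, uniformly in $l$. Since $\|F_l(z^p)-1\|_{-1}^2\le(2/p)\|F_l\|_{-1}^2$, we obtain \eqref{test} by fixing a large integer $p=p(q)$ and taking $Z_q=\{\zeta:\zeta^p\in E\}$ and $G=F_l(z^p)$ with $l$ large.

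Let $(q_j)$ list every positive integer infinitely often. Choose smooth $\chi_j:\T\to[0,1]$, equal to $1$ near $Z_{q_j}$ and supported within distance $1/j$ of it. Take $G_j$ as in \eqref{test} with $q=q_j$ and $V=\{\chi_j=1\}$, and put $L_j=\|G_j\|_2$. Define
\[ \psi=\sum_j\psi_j,\qquad\psi_j=a_j\chi_j\bar z^{N_j},\qquad a_j=N_j^{-q_j}, \]
where the $N_j$ are multiples of $4$, chosen successively so large that
\[ \|\psi_j\|_{C^{q_j-1}}\le2^{-j},\quad N_j\ge jL_j,\quad e_{N_j/4}\Big(\sum_{i<j}\psi_i\Big)\le\frac{a_j}{N_j},\quad a_{j+1}\le\frac{a_j}{2jL_j}. \]
Put $v=(1,\psi)$, and let $B$ be outer with $B^*B=I_2-v^*v/4$. The outer function $\det B$ lies in $\I_\infty$, so (D) holds for every $\alpha$. The rows of any matrix $A$ in (M) have the form $(y,\psi y)$.

Let $\alpha$ be finite, and let $q>\alpha$ be an integer. Outside the closed null set $Z=Z_1\cup\dots\cup Z_q$, the terms with $q_j\le q$ form a locally finite sum. The other terms converge in $C^q(\T)$. A sum of non-negative bump functions with small coefficients gives a function $y$, with $0<y\le1/2$ off $Z$, such that $y$ and $\psi y$ belong to $C^q(\T)\subset\Q_\alpha$. The matrix with rows $yv$ and $0$ satisfies (M).

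Finally, suppose that $y,\psi y\in\Q_\infty$. Fix $q$ and let $j\to\infty$ with $q_j=q$. Integrate $\psi y=\sum_i\psi_iy$ against $z^{N_j}G_j/a_j$. For $w\in L^2$ we have
\[ \Big|\int wz^{N_j}G_j\,dm\Big|\le L_je_{N_j/2}(w). \]
Since $L_j/a_j\le N_j^{q+1}$, the contribution of the left side tends to zero. By Lemma \ref{alg} and the choice of $N_j$, so does that of the terms with $i<j$. The terms with $i>j$ contribute at most $\|y\|_\infty/j$. Thus $\int y\chi_jG_j\,dm\to0$. Now
\[ \int y\,dm=\int y(1-G_j)\,dm+\int y(1-\chi_j)G_j\,dm+\int y\chi_jG_j\,dm, \]
so \eqref{dual} and \eqref{test} give $|\widehat y(0)|\le(K_y+\|y\|_\infty)/q$. As $q$ is arbitrary, $\widehat y(0)=0$. The same argument applies to $z^ky$ for every integer $k$. Hence $y=0$, and (M) fails for $\alpha=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inf}]
Let $(f_i)$ be a dense sequence in $\h(b)$. Choose numbers $1=w_{-1}>w_0>w_1>\cdots$ tending to zero so slowly that all the functions $z^jf_i$ belong to the space $X$ with squared norm $\sum_{k\ge0}|\widehat f(k)|^2/w_k$. This is possible because they form a countable subset of $H^2$. With $c_j^2=w_{j-1}-w_j$, we have
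\[ k_B(\lambda,z)=\sum_{k\ge0}w_k(\bar\lambda z)^k+\sum_{j\ge0}c_j^2(\bar\lambda z)^jk_b(\lambda,z). \]
So $X$ and the spaces $z^j\h(b)$ are continuously contained in $\hb$, and together they span a dense subspace. By the choice of the weights, $X$ alone is dense in $\hb$. The polynomials are dense in $X$, and the result follows.
\end{proof}

\end{document}
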